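\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\g{\mathfrak g}\def\h{\mathfrak h}\def\u{\mathfrak u}\def\t{\mathfrak t}
\def\k{\mathfrak k}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\a{\mathfrak a}
\def\b{\mathfrak b}\def\l{\mathfrak l}\def\m{\mathfrak m}\def\q{\mathfrak q}
\def\z{\mathfrak z}\def\v{\mathfrak v}
\def\H{\mathcal H}\def\O{\mathcal O}\def\I{\mathcal I}\def\M{\mathcal M}
\def\w{\mathbf w}\def\R{\mathbb R}\def\C{\mathbb C}
\def\Ad{\mathrm{Ad}}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}
\def\Re{\mathrm{Re}\,}\def\Im{\mathrm{Im}\,}
\newcommand{\ip}[2]{(#1\,|\,#2)}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Compact Symmetric Spaces, Global Linearization,\\ and Poisson Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

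\begin{abstract}
Let $X=U/K$ be a simply connected compact symmetric space with its Evens-Lu Poisson structure. Caine proved that each symplectic leaf of $X$ carries a Hamiltonian torus action whose momentum map is read off from a triangular factorization. It is shown here that each leaf is equivariantly and real analytically symplectomorphic to an explicit unitary representation of the torus. In particular, all of these Hamiltonian systems are completely integrable, which answers a question of Pickrell. This linearization is one fiber of a global Poisson normal form. If $G_0$ is any real form of $G=U^\C$, with maximal compact subgroup $K$, then every orbit of the dual Poisson Lie group of $U$ in $G/G_0$ is Poisson isomorphic to the product of $\k^*$ and a symplectic vector space. For $G_0=U$ this is the Ginzburg-Weinstein theorem. It follows that every symplectic leaf of every Poisson homogeneous space of $U$ is covered by the product of a compact coadjoint orbit and a symplectic vector space.
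\end{abstract}

\section{Introduction}

Let $U$ be a simply connected compact Lie group with complexification $G$. A triangular decomposition $\g=\n_-+\h+\n_+$ compatible with $\u$ gives $U$ a standard Poisson Lie group structure $\pi_U$, whose dual group is the Iwasawa factor $B=N^-A$ (\cite{LW}). Let $\theta$ be an involution of $U$ with fixed group $K$, and let $G_0$ be the corresponding real form of $G$. A construction of Evens and Lu (\cite{EL}) makes $Y=G/G_0$ a Poisson manifold which contains the symmetric space $X=U/K$ as a Poisson submanifold.

Foth and Lu related the symplectic leaves of $X$ to the $G_0$-orbits in the flag manifold (\cite{FL}). Building on work of Pickrell (\cite{P1}), Caine matched the leaves with the Birkhoff decomposition. The main theorem of \cite{Caine} states that the leaf $S_\w$ attached to a representative $\w$ of a Weyl group element $w$ carries a Hamiltonian action of a torus $T_w$. The momentum map is given by $\frac12\theta(\log|h|)$, where $h$ is the diagonal factor in a triangular factorization.

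Caine and Pickrell then identified these systems with systems on double coset spaces of $G_0$ (\cite{CP}). When $X$ is a group, they showed that Lu's coordinates on Schubert cells (\cite{Lu1}) factor the systems completely. For the remaining irreducible spaces, those of type I, Pickrell recorded in \cite[Section 3]{P2} that it was not known whether the systems have any integrability properties. For Hermitian symmetric spaces of classical type, Bonechi, Qiu, and Tarlini later obtained integrable systems of Gelfand-Tsetlin type (\cite{BQT}).

In this paper the systems are determined up to isomorphism, for every $X$ and every leaf. The leaf $S_\w$ is $T_w$-equivariantly and real analytically symplectomorphic to
\[
V_\w=\{z\in\n_+\colon \Ad(\w)\theta(z)=-z\},
\]
and in linear coordinates on this space
\[
\tfrac12\theta(\log|h|)=-\sum_j|z_j|^2H_j ,
\]
where the $H_j$ are explicit restricted roots (corollary \ref{leaves}). Each system is therefore a collection of uncoupled harmonic oscillators.

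The leaf $S_\w$ is the intersection of $X$ with a $B$-orbit $\O$ in $Y$, and the main result describes all of $\O$. Theorem \ref{main} gives an equivariant Poisson isomorphism
\[
\O\simeq\k^*\times V_\w
\]
under which $S_\w$ is the fiber over $0\in\k^*$. When $\theta$ is trivial, this is the theorem of Ginzburg and Weinstein that $B\simeq\u^*$ (\cite{GW}). Together with the classification results of Drinfeld and Karolinsky, the normal form removes the hypothesis that the space be symmetric. Theorem \ref{general} states that each symplectic leaf of an arbitrary $(U,\pi_U)$-homogeneous Poisson space is covered by the product of a compact coadjoint orbit and a symplectic vector space.

The proof uses the flow of a Liouville vector field, an idea with close precedents. Karshon and Ziltener proved that a Hamiltonian action of a compact group on a contractible symplectic manifold is smoothly linearizable if its momentum map is proper (\cite{KZ}). For leaves in the top Birkhoff layer, properness goes back to van den Ban and to Foth and Otto (\cite{vdB}, \cite{FO}). Thus a smooth linearization of those leaves can be assembled from the literature, and lemma \ref{coords} below would extend that argument to the other leaves of $X$. The theorem of \cite{KZ} does not apply to $\O$, which is only Poisson and whose leaves are in general not exact. The key point here is that $\O$ is the quotient by $K$ of an exact symplectic manifold, whose Liouville field descends to $\O$. The construction of this manifold adapts the two-form used by Alekseev, Meinrenken, and Woodward to linearize Poisson actions (\cite{A}, \cite{AMW}). For the use of weighted Euler-like vector fields to obtain normal forms, compare \cite{Me}.

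The symplectic realization of $\O$ is built in section \ref{poisson}. In section \ref{triangular}, triangular factorization supplies global coordinates and a proper function on $\O$. The normal form is proved in section \ref{normal} and applied to the momentum map in section \ref{momentum}. Section \ref{comments} treats general homogeneous spaces, and section \ref{examples} gives examples.

\section{Poisson Geometry}\label{poisson}

Throughout, analytic means real analytic. Write $g\mapsto g^{-*}$ for the Cartan involution of $G$ fixing $U$, so that $\h^*=\h$ and $\n_\pm^*=\n_\mp$. Put $\t=\h\cap\u$, $\a=i\t$, and $\b=\n_-+\a$. The groups corresponding to $\h,\t,\a,\n_\pm,\b$ are $H,T,A,N^\pm,B$. Note that $B$ is not a Borel subgroup. The components of $\zeta\in\g$ in the Iwasawa decomposition $\g=\u+\b$ are $\zeta_\u$ and $\zeta_\b$. Its diagonal part in the triangular decomposition is $\zeta_\h$.

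The involution $\theta$, which may be trivial, is extended holomorphically to $G$. Set $\sigma(g)=\theta(g^{-*})$. The groups $K=U^\theta$ and $G_0=G^\sigma$ are connected, and $\g_0=\k+\p$, $\u=\k+i\p$. Write $T^\theta=T\cap K$ and $\t^\theta=\t\cap\k$.

Let $\langle\cdot,\cdot\rangle$ be the Killing form. More generally, it may be any symmetric complex bilinear form which is invariant under $G$ and $\theta$ and negative definite on $\u$. Put $\ip{\zeta}{\zeta'}=\Im\langle\zeta,\zeta'\rangle$. The subalgebras $\u$, $\b$, $\g_0$ are Lagrangian for this real form, and $\ip{\sigma\zeta}{\sigma\zeta'}=-\ip{\zeta}{\zeta'}$. The structure $\pi_U$ is the one attached to the Manin triple $(\g,\u,\b)$.

Let $y_0$ be the basepoint of $Y=G/G_0$, so that $X=Uy_0$. By Mostow's decomposition (see \cite[(1.3)]{P1}), the map
\[
q\colon U\times\k\to Y,\qquad q(u,\lambda)=ue^{i\lambda}y_0,
\]
is an analytic principal $K$-bundle for the action $k\cdot(u,\lambda)=(uk^{-1},\Ad(k)\lambda)$. Hence $\Phi=i\Ad(u)\lambda$ is an analytic function on $Y$, and so is any $K$-invariant polynomial in $\lambda$.

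Let $\kappa(\zeta)$ be the vector field on $Y$ generated by $\zeta\in\g$. The stability algebra of $y=gy_0$ is $\g_y=\Ad(g)\g_0$. It is identified with $T_y^*Y$ by letting $\zeta\in\g_y$ act as $\kappa(\zeta')\mapsto\ip{\zeta}{\zeta'}$. The Evens-Lu Poisson structure $\Pi$ on $Y$ (\cite[Section 2.2]{EL}) is then given by
\begin{equation}\label{Pi}
\Pi^\natural(\zeta)=\kappa(\zeta_\u)=-\kappa(\zeta_\b),\qquad \zeta\in\g_y,
\end{equation}
with bracket $\{f,f'\}=df'(\Pi^\natural df)$. Its restriction to $X$ is the structure studied in \cite{Caine}. By (\ref{Pi}), the image of $\Pi^\natural$ is $\kappa(\u)\cap\kappa(\b)$. Thus the $U$-orbits and the $B$-orbits are Poisson submanifolds. They meet transversally because $\g=\u+\b$, and the components of their intersections are the symplectic leaves.

Let $\O=By_0$. This orbit is stable under $T^\theta$.

\begin{prop}\label{beta}
There is a closed, analytic, $T^\theta$-invariant two-form $\beta$ on $\O$ with the following property. If $y\in\O$, $\zeta\in\g_y$, and $v=\Pi^\natural(\zeta)$, then on $T_y\O$
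\begin{equation}\label{key}
\zeta=\ip{\zeta_\u}{d\Phi}-\iota_v\beta .
\end{equation}
\end{prop}

\begin{proof}
Let $\phi(gy_0)=g\sigma(g)^{-1}$ be the Cartan embedding of $Y$ in $G$, and put $\Theta=\frac12d\phi\,\phi^{-1}$. This $\g$-valued one-form is $G$-equivariant. If $\sigma_y=\Ad(\phi(y))\sigma$ denotes the conjugation fixing $\g_y$, then
\[
\Theta(\kappa(\zeta))=\tfrac12(\zeta-\sigma_y\zeta)
\]
is the component of $\zeta$ in $i\g_y$. So the covector defined by $\zeta\in\g_y$ is $\ip{\zeta}{\Theta}$.

Define the $G$-invariant three-form $\eta(v_1,v_2,v_3)=2\ip{\Theta v_1}{[\Theta v_2,\Theta v_3]}$. The Maurer-Cartan equation gives $d\Theta(v,v')=2[\Theta v,\Theta v']$, and this lies in the isotropic subspace $\g_y$. Therefore
\begin{equation}\label{eta}
\iota_{\kappa(\zeta)}\eta=d\ip{\zeta}{\Theta}\qquad\text{for all }\zeta\in\g.
\end{equation}
By Cartan's formula and invariance, $d\eta=0$.

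Next, $\eta$ is given a primitive on $Y$. Let $\I$ be the homotopy operator of the $U$-equivariant homotopy $r_s(ue^{i\lambda}y_0)=ue^{is\lambda}y_0$, $0\le s\le1$. Then $d\I+\I d=1-r_0^*$, and $\I$ anticommutes with $\iota_{\kappa(x)}$ for $x\in\u$. Along $X$ the form $\Theta$ is $\u$-valued, so $r_0^*$ annihilates $\eta$ and $\ip{x}{\Theta}$. The velocity of $s\mapsto r_s(y)$ is $\kappa(\Phi(y))$, and $\Phi(y)\in i\g_{r_s(y)}$. Hence $\I\Theta=\Phi$. The analytic $U$-invariant form $\varpi=\I\eta$ therefore satisfies
\begin{equation}\label{varpi}
d\varpi=\eta,\qquad
\iota_{\kappa(x)}\varpi=-\I d\ip{x}{\Theta}=\ip{x}{d\Phi}-\ip{x}{\Theta}\qquad(x\in\u).
\end{equation}

A second primitive exists on $\O$. For $\xi,\xi'\in\b$, the quantity $\ip{\xi}{\Theta(\kappa(\xi'))}=-\frac12\ip{\xi}{\sigma_y\xi'}$ is skew-symmetric. It depends on $\xi'$, and so also on $\xi$, only through $\kappa$. Thus
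\begin{equation}\label{omegaB}
\iota_{\kappa(\xi)}\omega_B=\ip{\xi}{\Theta}\qquad(\xi\in\b)
\end{equation}
defines an analytic two-form $\omega_B$ on $\O$, invariant under $B$ and $T^\theta$. Cartan's formula and (\ref{eta}) give $\iota_{\kappa(\xi)}d\omega_B=-\iota_{\kappa(\xi)}\eta$. Hence $d\omega_B=-\eta$ on $\O$.

It follows that $\beta=\varpi|_\O+\omega_B$ is closed. Since $v=\kappa(\zeta_\u)=-\kappa(\zeta_\b)$, equations (\ref{varpi}) and (\ref{omegaB}) give, on $T_y\O$,
\[
\zeta=\ip{\zeta_\u}{\Theta}+\ip{\zeta_\b}{\Theta}
=\ip{\zeta_\u}{d\Phi}-\iota_v\varpi-\iota_v\omega_B .\qedhere
\]
\end{proof}

Let $P=q^{-1}(\O)$ and $\gamma=\langle u^{-1}du,\lambda\rangle$. The one-form $\gamma$ on $U\times\k$ is invariant under $K$ and under left translation by $U$. Write $\hat k$ and $\tilde x$ for the generators of these two actions, where $k\in\k$ and $x\in\u$. Then
\begin{equation}\label{gamma}
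\gamma(\hat k)=-\langle k,\lambda\rangle,\qquad \gamma(\tilde x)=\ip{x}{\Phi}.
\end{equation}

\begin{prop}\label{realization}
The form $\Omega=-d\gamma-q^*\beta$ on $P$ is symplectic and $K\times T^\theta$-invariant. If $y\in\O$, $\zeta\in\g_y$, and $x=\zeta_\u$, then at each point above $y$ the vector $\tilde x$ is tangent to $P$, and
\begin{equation}\label{lift}
\iota_{\tilde x}\Omega=q^*\zeta,\qquad q_*\tilde x=\Pi^\natural(\zeta).
\end{equation}
In particular, the Hamiltonian vector field of $q^*f$ projects to $\Pi^\natural df$ for each function $f$ on $\O$.
\end{prop}

\begin{proof}
The second equation in (\ref{lift}) is (\ref{Pi}), and it shows that $\tilde x$ is tangent to $P$. By (\ref{gamma}) and invariance, $-\iota_{\tilde x}d\gamma=\ip{x}{d\Phi}$. So the first equation is (\ref{key}).

Suppose that $v'$ lies in the kernel of $\Omega$. By (\ref{lift}), $v'$ is annihilated by every $q^*\zeta$, so $v'=\hat k$ for some $k\in\k$. By (\ref{gamma}), $\iota_{\hat k}\Omega=-d\langle k,\lambda\rangle$. The map $\lambda\colon P\to\k$ is a submersion, because $\O$ is transverse to the $U$-orbits. Hence $k=0$.
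\end{proof}

\section{Orbits and Triangular Factorization}\label{triangular}

Moving the basepoint to $uy_0\in X$ replaces $\theta$ by $\Ad(u)\theta\Ad(u)^{-1}$ and leaves $X$, $Y$, and $\Pi$ unchanged. The following lemma is standard (compare \cite{Wolf}).

\begin{lemma}\label{basepoint}
Every $B$-orbit in $Y$ contains a point of $X$ whose involution preserves $\h$.
\end{lemma}

\begin{proof}
Let $g\in G$. The Borel subalgebra $\Ad(g^{-1})(\h+\n_-)$, like any other, contains a $\sigma$-stable Cartan subalgebra $\h'$. Each Cartan subalgebra of $\g_0$ is $G_0$-conjugate to a $\theta$-stable one. So, after changing $g$ within $gG_0$, one may assume that $\h'$ is stable under $\theta$ and $*$. Write $g=bu$ with $b\in B$ and $u\in U$. Then $\Ad(u)\h'$ is a $*$-stable Cartan subalgebra contained in $\h+\n_-$, so it equals $\h$. The point $uy_0$ has the required property.
\end{proof}

It therefore suffices to study $\O=By_0$ under the assumption
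\[
\theta(\h)=\h,
\]
which is in force through section \ref{normal}. It is \emph{not} assumed that $\theta$ preserves $\n_+$.

Now $\sigma$ permutes the root spaces. Hence $\n_-=\n_1+\n_2$, where $\n_1=\n_-\cap\sigma\n_+$ and $\n_2=\n_-\cap\sigma\n_-$. Multiplication $N_1\times N_2\to N^-$ of the corresponding groups is an analytic diffeomorphism. Let $\n_2^{-\sigma}$ be the $-1$ eigenspace of $\sigma$ in $\n_2$. Part (a) below is a version of \cite[Proposition 1.11]{P1}.

\begin{lemma}\label{coords}
\begin{enumerate}
\item[(a)] The map
\[
F\colon i\t^\theta\times\n_1\times\n_2^{-\sigma}\to Y,\qquad F(c,\xi_1,\xi_2)=e^ce^{\xi_1}e^{\xi_2}y_0,
\]
is a $T^\theta$-equivariant analytic embedding with image $\O$. For $y\in\O$, the element $\phi(y)$ lies in $N^-HN^+$ and has diagonal factor $e^{2c}$.
\item[(b)] The function $\varrho=\langle c,c\rangle-\langle\lambda,\lambda\rangle\ge0$ is proper on $\O$ and vanishes only at $y_0$.
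\item[(c)] The stabilizer of $\O$ in $T$ is $T^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $n\in N_2$, write $n\sigma(n)^{-1}=e^{2\xi}$ with $\xi\in\n_2$. Then $\sigma\xi=-\xi$ and $e^{-\xi}n\in G_0$, so $ny_0=e^\xi y_0$. Also $\a=i\t^\theta+(\a\cap\g_0)$, and $\exp(\a\cap\g_0)$ normalizes $N^-$ and fixes $y_0$. Thus $F$ has image $\O$, and
\begin{equation}\label{c}
c(e^any_0)=\tfrac12(a+\theta a)\qquad(a\in\a,\ n\in N^-)
\end{equation}
once $F$ is known to be injective. For $y=F(c,\xi_1,\xi_2)$,
\begin{equation}\label{LDU}
e^{-c}\phi(y)e^{-c}=(e^{\xi_1}e^{2\xi_2})\,e^{-\sigma\xi_1}\in N^-N^+ .
\end{equation}
Triangular factorization is unique and analytic on the open set $N^-HN^+$. So (\ref{LDU}) gives an analytic left inverse of $F$, which proves (a).

On a set where $\varrho$ is bounded, $c$ is bounded and $y$ stays in a compact subset of $Y$. The set $N^-N^+$ is closed in $G$ and homeomorphic to $N^-\times N^+$. By (\ref{LDU}), $\xi_1$ and $\xi_2$ are bounded as well. Hence $\varrho$ is proper.

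If $\varrho(y)=0$, then $\phi(y)\in U\cap N^-N^+$. For each unit highest weight vector $e$ in a unitary representation of $U$, the inner product of $\phi(y)e$ with $e$ is then $1$. So $\phi(y)$ fixes every such $e$, and $\phi(y)\in U\cap N^+=\{1\}$. This proves (b).

Finally, if $t\in T$ and $ty_0\in\O$, then $\phi(ty_0)=t\theta(t)^{-1}$ lies in $T\cap A=\{1\}$ by (a). This proves (c).
\end{proof}

The next lemma extends the momentum map of \cite{Caine} from $X\cap\O$ to $\O$. The argument is the one used by Foth and Otto in the dual setting (\cite[Section 3]{FO}).

\begin{lemma}\label{mu}
For $t\in\t^\theta$ let $\mu_t=\ip{t}{c}$. At $y=by_0$, with $b\in B$, the differential $d\mu_t$ is the restriction to $\O$ of $\zeta=\Ad(b)t\in\g_y$, and $\zeta_\u=t$. In particular $\Pi^\natural d\mu_t=\kappa(t)$.
\end{lemma}

\begin{proof}
By (\ref{c}), $\mu_t(e^any_0)=\ip{t}{a}$. Since $e^an\mapsto a$ is a homomorphism, $d\mu_t(\kappa(\xi))=\ip{t}{\xi}$ for $\xi\in\b$. As $\zeta-t\in\n_-$ and $\b$ is isotropic, $\ip{t}{\xi}=\ip{\zeta}{\xi}$ and $\zeta_\u=t$.
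\end{proof}

Put $S=X\cap\O$ and
\[
V=\{z\in\n_+\colon\theta z=-z\},
\]
with the Hermitian form $\langle z,z'^*\rangle$. Let $E_\alpha$ be unit root vectors, and let $H_\alpha\in\a$ be dual to $\alpha$ under $\langle\cdot,\cdot\rangle$. The space $V$ has an orthonormal basis $e_1,\dots,e_N$ of weight vectors for $T^\theta$, consisting of
\begin{itemize}
\item the vector $E_\alpha$ for each positive root $\alpha$ with $\theta E_\alpha=-E_\alpha$;
\item one vector $(E_\alpha-\theta E_\alpha)/\sqrt2$ for each pair $\{\alpha,\theta\alpha\}$ of distinct positive roots.
\end{itemize}
If $e_j$ comes from $\alpha$, put
\begin{equation}\label{Hj}
H_j=\tfrac12(H_\alpha+H_{\theta\alpha})\in i\t^\theta .
\end{equation}
Then $[t,e_j]=\langle H_j,t\rangle e_j$ for $t\in\t^\theta$. Write $z=\sum z_je_j$.

\begin{lemma}\label{tangent}
The map $z\mapsto\kappa(z-z^*)$ is a $T^\theta$-equivariant isomorphism of $V$ onto $T_{y_0}S$. It identifies $\Pi|_{y_0}$ with the constant Poisson structure
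\begin{equation}\label{Vbracket}
\{z_j,\bar z_{j'}\}=i\delta_{jj'},\qquad\{z_j,z_{j'}\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Identify $T_{y_0}X$ with $i\p$. Let $\H$ be the operator equal to $\pm i$ on $\n_\pm$ and to $0$ on $\h$. For $x\in i\p$, the covector $ix\in\g_0$ restricts to $\langle x,\cdot\rangle$ on $i\p$, and $(ix)_\u=\H x$. Hence $\Pi^\natural$ sends it to the $i\p$ part of $\H x$, which is $\frac12(\H+\theta\H\theta)x$.

This operator equals $\pm i$ on $\n_\pm\cap\theta\n_\pm$, and it vanishes on $\h$ and on the other root spaces. Its image on $i\p$ is therefore $\{z-z^*\colon z\in V\}$, where it acts by $z\mapsto iz$. Since $\langle z-z^*,z'-z'^*\rangle=-2\Re\langle z,z'^*\rangle$, the vectors $e_j$ and $ie_j$ define the covectors $-2\Re dz_j$ and $-2\Im dz_j$. So $\{\Re z_j,\Im z_j\}=-\frac12$, and the other brackets of real coordinates vanish.
\end{proof}

\section{The Normal Form}\label{normal}

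Identify $\k$ with $\k^*$ through the functions $\ell_k=\langle k,\ell\rangle$ of $\ell\in\k$. Give it the linear Poisson structure $\{\ell_k,\ell_{k'}\}=-\ell_{[k,k']}$, and give $V$ the structure (\ref{Vbracket}). The group $T^\theta$ acts on both by $\Ad$. By lemma \ref{basepoint}, the following theorem applies to every $B$-orbit in $G/G_0$.

\begin{thm}\label{main}
There is a $T^\theta$-equivariant analytic Poisson diffeomorphism
\[
\Psi\colon\k\times V\to\O
\]
such that, for all $(\ell,z)$,
\begin{equation}\label{properties}
\Psi(\ell,z)\in Ue^{i\ell}y_0
\qquad\text{and}\qquad
c(\Psi(\ell,z))=(i\ell)_\h-\sum_{j=1}^N|z_j|^2H_j .
\end{equation}
Here $e^{2c(y)}$ is the diagonal factor of $\phi(y)$.
\end{thm}

\begin{proof}
Use $F$ to regard $\O$ as a vector space with origin $y_0$ and a linear action of $T^\theta$. The formula $\nu_y=\int_0^1s\,\beta_{sy}(y,\cdot)\,ds$ defines an analytic $T^\theta$-invariant one-form with
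\begin{equation}\label{nu}
d\nu=\beta,\qquad \nu_y=\tfrac12\beta_{y_0}(y,\cdot)+O(|y|^2).
\end{equation}
Then $\tau=-\gamma-q^*\nu$ is a $K\times T^\theta$-invariant primitive of $\Omega$. Define $\tilde L$ by $\iota_{\tilde L}\Omega=\tau$. Being invariant, $\tilde L$ descends to an analytic $T^\theta$-invariant vector field $L$ on $\O$.

\medskip
\noindent{\bf Assertion 1:} $\tilde L\lambda=\lambda$, $Lc=c$, and
\begin{equation}\label{scaling}
L\{f,f'\}=\{Lf,f'\}+\{f,Lf'\}-\{f,f'\}.
\end{equation}

The Lie derivative of $\Omega$ along $\tilde L$ is $\Omega$. With proposition \ref{realization}, this gives (\ref{scaling}).

Let $W$ be a vector field on $P$ preserving $\tau$, and put $f_W=-\tau(W)$. Then $df_W=\iota_W\Omega$, so $\tilde Lf_W=\Omega(W,\tilde L)=f_W$. For $W=\hat k$, (\ref{gamma}) gives $f_W=-\langle k,\lambda\rangle$, whence $\tilde L\lambda=\lambda$. For $W=\tilde t$ with $t\in\t^\theta$, lemma \ref{mu} and (\ref{lift}) give $df_W=q^*d\mu_t$. Both $f_W$ and $q^*\mu_t$ vanish above $y_0$, and $P$ is connected. So they are equal, and $L\mu_t=\mu_t$ for all $t$. This proves assertion 1.

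\medskip
\noindent{\bf Assertion 2:} Near $y_0$ there are $T^\theta$-equivariant analytic coordinates $(\ell,z)\in\k\times V$ in which $S=\{\ell=0\}$ and the flow of $L$ is
\[
\delta_s(\ell,z)=(e^s\ell,e^{s/2}z).
\]
Moreover, at $y_0$ the differential $d\ell_k$ is the restriction of the covector $k\in\g_0$, and $dz$ restricts on $T_{y_0}S$ to the identification in lemma \ref{tangent}.
\medskip

The form $\tau$ vanishes above $y_0$, so $L(y_0)=0$. Let $D$ be the linear part of $L$ at $y_0$. Since $q^{-1}(S)=\{\lambda=0\}$ and $\tilde L\lambda=\lambda$, the field $L$ is tangent to $S$. For the same reason, $D$ induces the identity on $T_{y_0}\O/T_{y_0}S$, which $d\lambda$ identifies with $\k$.

On $q^{-1}(S)$ the form $\gamma$ vanishes, so $\iota_L\beta=\nu$ as forms on $S$. As $\Phi=0$ on $S$, equation (\ref{key}) shows that $\beta$ is nondegenerate on $S$. By (\ref{nu}), $D=\frac12$ on $T_{y_0}S$. Thus $D$ is diagonalizable, and its eigenspaces give an equivariant identification $T_{y_0}\O=\k\times V$ with the stated properties.

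The eigenvalues $1$ and $\frac12$ are positive, and the only resonance is $1=\frac12+\frac12$. The Poincar\'e-Dulac theorem (\cite[Chapter 5]{Ar}) states that an analytic vector field whose linear part has positive eigenvalues is analytically conjugate, by a map tangent to the identity, to its linear part plus resonant monomials. So there are analytic coordinates, tangent to the above identification, in which
\[
L\ell=\ell+r(z),\qquad Lz=\tfrac12z,
\]
with $r$ a real quadratic map. In these coordinates $S$ is a graph $\ell=g(z)$ with $g=O(|z|^2)$. Let $g_n$ be the part of $g$ of degree $n$. Tangency of $L$ to $S$ says that $\sum_n(\frac n2-1)g_n=r$. Hence $r=0$ and $g=g_2$. Replacing $\ell$ by $\ell-g(z)$ gives coordinates of the required form.

They are unique. Indeed, an analytic germ commuting with $\delta_s$ has the form $(\ell,z)\mapsto(A_1\ell+r'(z),A_2z)$, with $A_1,A_2$ linear and $r'$ quadratic. It is the identity if it preserves $\{\ell=0\}$ and is tangent to the identity. Uniqueness implies equivariance, and assertion 2 follows.

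\medskip
\noindent{\bf Assertion 3:} These coordinates extend to an equivariant analytic diffeomorphism $\O\to\k\times V$ with the same properties.
\medskip

By assertion 1, $L\varrho=2\varrho$. By lemma \ref{coords}(b), the flow $\varphi_s$ of $L$ is therefore complete, and $\varphi_{-s}(y)\to y_0$ as $s\to\infty$ for every $y\in\O$. Let $\Xi_0$ be the chart of assertion 2, restricted so that its image is a product of balls. Put
\[
\Xi(y)=\delta_s(\Xi_0(\varphi_{-s}y))\qquad\text{for large }s.
\]
This does not depend on $s$. It defines an equivariant analytic local diffeomorphism which intertwines $\varphi_s$ and $\delta_s$. It is injective because any two points eventually flow into the chart. It is surjective because its image is $\delta_s$-invariant and contains a neighborhood of $0$. Since $S$ is invariant under the flow, $\Xi(S)=\{\ell=0\}$. This proves assertion 3.

\medskip
Let $\Psi=\Xi^{-1}$. Say that an analytic function $f$ has weight $d$ if $Lf=d\cdot f$. By Taylor expansion, such an $f$ is a polynomial in $(\ell,z)$, homogeneous of degree $d$ when $\ell$ has degree $1$ and $z$ has degree $\frac12$. By (\ref{scaling}), the bracket of functions of weights $d$ and $d'$ has weight $d+d'-1$. Also, since $S$ is a Poisson submanifold, any bracket with $\ell_k$ vanishes on $\{\ell=0\}$. There are three cases.
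\begin{itemize}
\item The brackets among the $z_j,\bar z_j$ have weight $0$. They are constant, and so are given by (\ref{Vbracket}).
\item The bracket $\{\ell_k,z_j\}$ has weight $\frac12$ and vanishes on $S$. It is zero.
\item The bracket $\{\ell_k,\ell_{k'}\}$ has weight $1$ and vanishes on $S$. It is linear in $\ell$.
\end{itemize}

To identify the last bracket, use transversality to extend $\ell_k$ and $\ell_{k'}$ near $y_0$ to functions $f,f'$ on $Y$ which vanish on $X$. Their differentials at $y_0$ are $k$ and $k'$. At $e^{i\varepsilon\lambda}y_0$, where $\lambda\in\k$,
\[
df=k+O(\varepsilon),\qquad df'=k'+\varepsilon(i[\lambda,k']+\zeta)+O(\varepsilon^2)
\]
for some $\zeta\in\g_0$. Since $\u$ and $\g_0$ are isotropic, at that point
\[
\{f,f'\}=\ip{(df)_\u}{(df')_\b}=\varepsilon\ip{k}{i[\lambda,k']}+O(\varepsilon^2)
=-\varepsilon\langle[k,k'],\lambda\rangle+O(\varepsilon^2).
\]
As $\{f,f'\}$ vanishes on $X$, its differential at $y_0$ is $-[k,k']$. Hence $\{\ell_k,\ell_{k'}\}=-\ell_{[k,k']}$, and $\Psi$ is Poisson.

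It remains to check (\ref{properties}). Let $p$ be a $K$-invariant homogeneous polynomial of degree $d$ on $\k$. The function $p(\lambda)$ on $\O$ has weight $d$ and vanishes to order $d$ along $S$. It is therefore a homogeneous polynomial of degree $d$ in $\ell$ alone. Its leading term at $y_0$ is $p(\ell)$, so $p(\lambda)=p(\ell)$. Invariant polynomials separate the $K$-orbits in $\k$, which gives the first statement.

The function $\mu_t$ has weight $1$, and $d\mu_t=d\ell_t$ at $y_0$ by lemma \ref{mu}. So $\mu_t-\ell_t$ is a quadratic form in $z$. By lemma \ref{mu} and equivariance, its Hamiltonian vector field on $V$ is $z\mapsto[t,z]$. By (\ref{Vbracket}),
\[
\ip{t}{c}=\mu_t=\langle t,\ell\rangle+\sum_ji\langle H_j,t\rangle|z_j|^2
=\Big(t\,\Big|\,(i\ell)_\h-\sum_j|z_j|^2H_j\Big).
\]
Both $c$ and the right entry of the last pairing lie in $i\t^\theta$, so they are equal.
\end{proof}

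\begin{corollary}\label{Yleaves}
For each $\lambda\in\k$, the intersection $\O\cap Ue^{i\lambda}y_0$ is a single symplectic leaf. It is $T^\theta$-equivariantly symplectomorphic to $\Ad(K)\lambda\times V$.
\end{corollary}

By (\ref{properties}), the image of this leaf under $c$ is the projection of $i\Ad(K)\lambda$ to $i\t^\theta$, minus the cone spanned by the $H_j$. The polytope and the cone which occur in the convexity theorems of \cite{vdB}, \cite{FO}, and \cite{BB} thus come from the two factors of a symplectic product.

\section{The Momentum Map}\label{momentum}

Return to the setting of \cite{Caine}, where $\theta$ stabilizes the triangular decomposition. Each leaf of $X$ has the form $S_\w$, where $\phi(S_\w)$ contains an element $\w\in N_U(T)$ representing some $w$ in the Weyl group. Put $\theta_\w=\Ad(\w)\circ\theta$. The torus $T_w$ is the identity component of $T^{\theta_\w}$. For $y\in S_\w$ one can write $\phi(y)=l\,\w h\,\theta(l^*)$ with $l\in N^-$ and $h\in H$. The momentum map of \cite[Section 4]{Caine} is
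\[
\mu=\langle\tfrac i2\theta(\log|h|),\cdot\rangle ,
\]
for the action in which $t\in T_w$ acts by $t^{-1}$. Define $V_\w$, the coordinates $z_1,\dots,z_N$, and the vectors $H_j$ as in section \ref{triangular}, with $\theta_\w$ in place of $\theta$.

\begin{corollary}\label{leaves}
There is a $T_w$-equivariant analytic symplectomorphism $S_\w\simeq V_\w$ under which
\begin{equation}\label{factor}
\tfrac12\theta(\log|h|)=-\sum_{j=1}^N|z_j|^2H_j .
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] The system is completely integrable. The functions $|z_j|^2$ are analytic on the whole leaf and Poisson commute. They generate an effective action of a torus of dimension $\frac12\dim S_\w$, through which $T_w$ acts.
\item[(b)] The map $\mu$ is proper and has connected fibers. Its image is the convex cone spanned by the functionals $-\langle iH_j,\cdot\rangle$.
\item[(c)] If $\Lambda$ is a linear functional on $\h$ with $\Re\Lambda(H_j)>0$ for all $j$, then for the Liouville measure
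\[
\int_{S_\w}e^{\Lambda(\frac12\theta\log|h|)}=\prod_{j=1}^N\frac{2\pi}{\Lambda(H_j)} .
\]
\item[(d)] Two leaves with the same torus are equivariantly symplectomorphic if and only if their weights $H_j$ agree, counted with multiplicity.
\end{enumerate}
\end{corollary}

\begin{proof}
Move the basepoint to $\phi^{-1}(\w)$. The involutions become $\theta_\w$ and $\sigma_\w=\Ad(\w)\circ\sigma$, and they preserve $\h$. The Cartan embedding becomes
\[
\phi(y)\w^{-1}=l\,(\w h\w^{-1})\,\sigma_\w(l)^{-1}.
\]
Since $\sigma_\w(N^-)=N_2\,\sigma_\w(N_1)\subset N^-N^+$, its diagonal factor is $\w h\w^{-1}=e^{2c}$. As $\theta_\w c=c$, it follows that $\frac12\theta(\log|h|)=c$. Now set $\ell=0$ in theorem \ref{main} to obtain the symplectomorphism and (\ref{factor}).

The remaining statements concern the linear model. Part (a) is immediate from (\ref{Vbracket}). The sum of the positive roots is positive on every $H_j$ by (\ref{Hj}), so $\mu$ is proper. Each nonempty fiber is the continuous image of the product of a convex set and a torus, which gives (b). The Liouville measure is $\prod_j2\,d(\Re z_j)\,d(\Im z_j)$, so (c) is a Gaussian integral. For (d), the weights are invariants of the symplectic representation at a fixed point, and they determine the model.
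\end{proof}

For $w=1$, the integral in (c) is, up to normalization, the one evaluated in \cite{P1} by the Duistermaat-Heckman method. Equation (\ref{factor}) accounts for its product form and extends it to all layers of the Birkhoff decomposition.

\section{Comments}\label{comments}

Theorem \ref{main} also determines the leaves of Poisson homogeneous spaces which are not symmetric. In this section $\langle\cdot,\cdot\rangle$ is the Killing form of $\g$. Three published results will be used.

\begin{enumerate}
\item[(i)] (Drinfeld; see \cite[Section 2.1]{EL}.) Let $(\M,\pi)$ be a $(U,\pi_U)$-homogeneous Poisson space, and let $m\in\M$ have stability algebra $\u_m$. Then
\[
\l_m=\{x+\xi\in\u+\b\colon\ip{\xi}{\u_m}=0,\ \pi^\natural(\xi)=x+\u_m\}
\]
is a Lagrangian subalgebra of $\g$. It satisfies $\l_m\cap\u=\u_m$ and $\l_{um}=\Ad(u)\l_m$, and it determines $\pi$. By (\ref{Pi}), $\l_y=\g_y$ for a $U$-orbit in $Y$.

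\item[(ii)] (Karolinsky \cite{Ka}; see \cite[Section 3]{EL}.) Every Lagrangian subalgebra of $\g$ is $G$-conjugate to one of the form
\begin{equation}\label{karol}
\l_1+\v+\n_\q .
\end{equation}
Here $\q=\m+\n_\q$ is the standard Levi decomposition of a parabolic subalgebra containing $\h+\n_-$, $\l_1$ is a real form of $\m_1=[\m,\m]$, and $\v$ is a Lagrangian subspace of the center $\z$ of $\m$.

\item[(iii)] (\cite{LW}, \cite{Lu1}.) Let $\dot w\in N_U(T)$ represent $w$. The leaf $\Sigma_{\dot w}$ of $\pi_U$ through $\dot w$ projects diffeomorphically onto the Schubert cell of $w$ in $U/T$. It has global complex coordinates $\zeta_j$, in which $T$ acts diagonally on the cell and the symplectic form is $\sum_j a_j(1+|\zeta_j|^2)^{-1}\,i\,d\zeta_j\wedge d\bar\zeta_j$ with real constants $a_j\neq0$.
\end{enumerate}

The radial substitution $|\zeta_j|^2\mapsto\log(1+|\zeta_j|^2)$ in (iii) identifies $\Sigma_{\dot w}$ equivariantly with a symplectic vector space. The reduction to a Levi subgroup in the next proof follows the pattern of Lu's study of $U/T$ in \cite{Lu2}.

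\begin{thm}\label{general}
Let $\mathcal S$ be a symplectic leaf of any $(U,\pi_U)$-homogeneous Poisson space. The universal cover of $\mathcal S$ is symplectomorphic to
\[
C\times\C^n\times\R^{2d},
\]
where $C$ is a coadjoint orbit of a compact connected Lie group and the other factors have constant symplectic forms. The identification can be chosen so that each element of $\t$ which is tangent to $\mathcal S$ generates the product of a coadjoint flow on $C$, a diagonal unitary flow on $\C^n$, and a translation flow on $\R^{2d}$.
\end{thm}

\begin{proof}
Passing to a finite cover of the homogeneous space $\M$, assume that the stability groups are connected. Apply (ii), and let $Q$ be the parabolic subgroup with Lie algebra $\q$. It permutes the subalgebras of the form (\ref{karol}), and $G=UQ$. So there is a point $m\in\M$ for which $\l_m$ itself has this form.

Put $U_\m=U\cap Q$, which has Lie algebra $\u\cap\m$, and let $\M'=U_\m m$. The stability group of $m$ lies in $U_\m$, so $\M$ fibers over $U/U_\m$ with fiber $\M'$. At each point of $\M'$ the Drinfeld subalgebra has the form (\ref{karol}), and hence lies in $\q=(\u\cap\m)+\b$. By (i), $\M'$ is a Poisson submanifold.

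The Poisson structure of $\M'$ is given by the formula in (i), applied to $\l_1+\v$ and to the splitting $\m=(\u\cap\m)+(\b\cap\m)$. All of these data respect the orthogonal decomposition $\m=\m_1+\z$. The universal cover of $\M'$ is therefore a Poisson product $\M_1\times\M_2$. Here $\M_2=(\z\cap\u)/(\v\cap\u)$ is a vector space with a constant Poisson structure. The factor $\M_1$ is the simply connected homogeneous space attached to $\l_1$ of the simply connected group $U_1$ with Lie algebra $\u\cap\m_1$.

The real form $\l_1$ is conjugate to one arising from an involution $\theta_1$ of $U_1$. This involution preserves the restriction of $\langle\cdot,\cdot\rangle$, because $\l_1$ is Lagrangian. So $\l_1$ is the stability algebra of a point $y$ in the corresponding space $Y_1$ of section \ref{poisson}. The stabilizer of $y$ in $U_1$ is conjugate to the centralizer in $U_1^{\theta_1}$ of an element of its Lie algebra, and is thus connected. By (i), $\M_1$ is the Poisson manifold $U_1y\subset Y_1$.

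By lemma \ref{basepoint} and corollary \ref{Yleaves}, each leaf of $\M_1$ is a product $C\times V$. Hence each leaf $\mathcal S'$ of $\M'$ has universal cover $C\times V\times\R^{2d}$.

Let $w$ run through the minimal length representatives of the Weyl group modulo the Weyl group of $\m$. The leaves $\Sigma_{\dot w}$ project diffeomorphically onto the Schubert cells of $U/U_\m$, which partition that space. Since the action of $U$ is Poisson, the maps
\[
\Sigma_{\dot w}\times\mathcal S'\to\M,\qquad(u,m')\mapsto um',
\]
are injective Poisson immersions of connected symplectic manifolds, and their images partition $\M$. Each image is open in a leaf, so each image is a leaf. With (iii), this proves the first statement.

For $t\in T$, put $t'=\dot w^{-1}t\dot w$. Then $t$ acts on $\Sigma_{\dot w}\times\M'$ by $(u,m')\mapsto(tut'^{-1},t'm')$. On the first factor this is the action on the Schubert cell, which is diagonal by (iii). If a one-parameter subgroup of $T$ preserves $\mathcal S$, the conjugate subgroup preserves $\mathcal S'$. Its central part acts on $\M_2$ by translations. Its part in $U_1$ preserves a $B$-orbit in $Y_1$, so by lemma \ref{coords}(c) it lies in the group for which theorem \ref{main} is equivariant. This gives the second statement.
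\end{proof}

The passage to the universal cover cannot be avoided. Suppose that $U$ has even rank and that $J$ is an invertible skew-symmetric operator on $\t$. The Lagrangian subalgebra $\n_-+\{x+iJx\colon x\in\t\}$ defines a homogeneous Poisson structure on $U$ which has the torus $T$ as a symplectic leaf.

The map $\Psi$ is obtained by integrating a specific analytic vector field. No closed formula for it, comparable to Lu's formula in the group case, is obtained here. Nor is it claimed that the functions $|z_j|^2$ extend from a leaf to its closure.

\section{Examples}\label{examples}

In this section $U=\SU(n)$, the triangular decomposition is the usual one, and $\langle\cdot,\cdot\rangle$ is the trace form.

\subsection{The Grassmannian}

Let $\theta=\Ad(J)$, where $J=\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)$ and $\epsilon_j=\pm1$. The map $gy_0\mapsto M=gJg^*=\phi(gy_0)J$ identifies $Y$ with the Hermitian matrices having the signature and determinant of $J$. The Grassmannian $X$ is the subset where $M^2=1$. The orbit $\O$ consists of those $M$ whose leading principal minors $\Delta_r$ have the signs $\epsilon_1\cdots\epsilon_r$.

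The space $V$ has one coordinate $z_{jk}$ for each pair $j<k$ with $\epsilon_j\ne\epsilon_k$. In the coordinates of theorem \ref{main}, $M$ is unitarily conjugate to $Je^{2i\ell}$, and
\[
\log|\Delta_r(M)|=2\sum_{j\le r}(i\ell)_{jj}-2\sum_{j\le r<k}|z_{jk}|^2 .
\]
Setting $\ell=0$ and permuting the signs gives global Darboux coordinates on every open leaf of the Grassmannian.

For $n=2$ the coordinate is elementary. In the affine coordinate $\zeta$ of \cite[Section 6]{Caine}, the Poisson structure on the projective line is $-i(1-|\zeta|^4)\,\partial_\zeta\wedge\partial_{\bar\zeta}$. On the leaf $|\zeta|<1$, the function
\[
z=\bar\zeta\,\sqrt{|\zeta|^{-2}\,\mathrm{artanh}\,|\zeta|^2}
\]
is a diffeomorphism onto $\C$. It satisfies $\{z,\bar z\}=i$ and $\Delta_1=(1-|\zeta|^2)/(1+|\zeta|^2)=e^{-2|z|^2}$.

\subsection{The Space $\SU(n)/\SO(n)$}

First let $\theta(g)=I(g^{\mathsf T})^{-1}I$, where $I$ is the antidiagonal permutation matrix. The leaf through $y_0$ has maximal dimension. The space $V$ consists of the strictly upper triangular matrices which are symmetric about the antidiagonal, so $N=\lfloor n^2/4\rfloor$. The torus of \cite{Caine} has dimension only $\lfloor n/2\rfloor$. For $n\geq3$ it is too small to give integrability, and corollary \ref{leaves} supplies the missing integrals.

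At the other extreme, let $\theta(g)=(g^{\mathsf T})^{-1}$. Then $G_0=\mathrm{SL}(n,\R)$ and $V=0$, and
\[
\phi(\O)=\{x\in N^-\colon\bar x=x^{-1}\}.
\]
Theorem \ref{main} identifies this Poisson manifold globally with $\mathfrak{so}(n)^*$. For the related local holomorphic statement, in which unipotent triangular matrices arise as Stokes matrices, see \cite{Bo}.

\end{document}
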